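\documentclass[12pt,notitlepage,aps,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dT}{{\triangle T}}
\newcommand{\m}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}

\begin{document}

\title{Scaling of time and mass above threshold in shot noise processes at finite pulse rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the tails of the time and the mass above a threshold for shot noise with overlapping pulses. For pulse durations with density proportional to $\tau^{-\alpha}$, the exponents change at $\alpha=2$ for every pulse rate. We obtain the prefactors on both sides of this point, and a logarithmic correction for the mass at the point itself. For power law pulses we find a transition at $\alpha=1/2$.
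\end{abstract}

\maketitle

Consider the stationary shot noise process
\begin{equation}
\Phi(t)=\sum_k A_k\,g_k(t-t_k).
\end{equation}
The arrivals $t_k$ form a Poisson process of rate $\lambda$ on the line, with independent amplitudes and pulse shapes. A pulse $g$ vanishes at negative times, has $g(0)=1$, and is continuous and nonincreasing afterwards. We normalize $\m{A}=1$. The mean of $\Phi$ is then the intermittency parameter $\gamma=\lambda\m{\int g}<\infty$, and its variance is $\sigma^2=\lambda\m{A^2}\m{\int g^2}$.

An excursion is a maximal interval on which $\Phi$ exceeds a threshold $L>0$. Its length is $\dT$ and its mass is $S=\int(\Phi-L)\,\rmd t$. We write $\Pb_L$ and $\E_L$ for statistics in which each excursion counts once. The exponents $\nu$ and $\chi$ are defined by the tails, $\Pb_L(\dT>t)\propto t^{1-\nu}$ and $\Pb_L(S>s)\propto s^{1-\chi}$.

Theodorsen \cite{T}, building on \cite{TG}, tabulated $\nu$ and $\chi$ in two limits. In the intermittent limit $\gamma\to0$, overlap is neglected. In the normal limit $\gamma\to\infty$, the process is replaced by fractional Brownian motion (fBM), and the scaling relations $\nu=2-H$ and $\chi=2/(1+H)$ of \cite{DY,W} are applied. The Hurst index $H$ is read off from the power spectrum, which is well understood \cite{LT,KG}.

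For fBM, the persistence exponent is due to Molchan \cite{Mo}, and sharp asymptotics are now known \cite{Mn,HN}. Shot noise is known to have fBM limits \cite{CM,KK}. Such limits do not control the long excursions considered here, whose probability tends to zero. The closest non-Gaussian work is that of Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} on discrete-time processes with stationary increments. They bound persistence probabilities by the expected maximum, and obtain exact return time tails for integer-valued processes by differentiating the expected range. We borrow the idea of differentiating an expectation, and apply it at a prescribed threshold and to the mass.

The results for the shot noise process itself are as follows. Here $M$ is a cutoff time.

\begin{center}
\begin{tabular}{c|c|ccc|cc}
 & Standard & \multicolumn{3}{c|}{$p_\tau(\tau)\propto\tau^{-\alpha}$} & \multicolumn{2}{c}{$g(\theta)\sim\theta^{-\alpha}$}\\ \hline
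regime & & $1<\alpha<2$ & $\alpha=2$ & $\alpha>2$ & $0<\alpha<\frac12$ & $\frac12<\alpha<1$\\ \hline
range & $\lambda^{-1}\ll t\ll1$ & $1\ll t\ll M$ & $M\to\infty$ & $M=\infty$ & $1\ll t\ll M$ & any $M$\\ \hline
$\nu$ & $3/2$ & $1+\alpha/2$ & $2$ & $\alpha$ & $\alpha+3/2$ & None\\ \hline
$\chi$ & $4/3$ & $4/(4-\alpha)$ & $2$ (with log) & $\alpha$ & $4/(3-2\alpha)$ & None
\end{tabular}
\end{center}

The last five columns hold at every fixed pulse rate. For power law durations, the two sets of exponents in \cite{T} thus belong to different ranges of $\alpha$, and $\nu=\max(\alpha,1+\alpha/2)$. The normal limit entries of \cite{T} fail to describe the far tail for durations with $2<\alpha<3$ and for pulses with $1/2<\alpha<1$. At $\alpha=2$ we determine the order of the duration tail, but its prefactor and the mass tail only in integrated form. We do not treat power law amplitudes, or pulses with $\alpha=1/2$.

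Amplitudes are assumed to have a fixed law with a density and with all moments finite. Positive constants $c,C$ may change from line to line. We write $\Lambda$ for the intensity measure of the pulses, so that a sum $\sum_kA_ke_k$ has $n$th cumulant $\m{A^n}\int e^n\,\rmd\Lambda$. For the Mecke formula and the Poincar\'e inequality, see \cite{LP}.

\section{General pulses}

\paragraph{Counting excursions}
Excursions begin only at arrivals, so their rate is
\[
r=\lambda\,\Pb\big(\Phi(0)\le L<\Phi(0)+A\big),
\]
with $A$ independent of $\Phi$. We have $\Pb(\Phi(0)<\delta)>0$ for every $\delta>0$. Indeed, a set of pulses of finite $\Lambda$-measure carries all but an arbitrarily small part of the mean, and this set is empty with positive probability. Since $\Phi$ is ergodic, all excursions are finite.

Let $w(x)=w_0+w_1(x-L)$, with $w_0,w_1\ge0$ not both zero, and let $S_w$ be the integral of $w(\Phi)$ over an excursion. This includes $\dT$, $S$ and the quantity $\int\Phi\,\rmd t$ used in \cite{T}. Put
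\[
D=\inf\{t>0:\Phi(t)\le L\},\qquad R_w=\int_0^Dw(\Phi)\,\rmd t .
\]
Within one excursion, the times from which the remaining integral is at most $s$ have total weight $\min(S_w,s)$. Stationarity therefore gives
\begin{align}
r\,\E_L\min(S_w,s)&=\E[w(\Phi(0));\,\Phi(0)>L,\ R_w\le s],\label{low}\\
r\,\E_L(S_w-s)^+&=\E[w(\Phi(0));\,\Phi(0)>L,\ R_w>s].\label{high}
\end{align}
The right derivatives of these expressions are $\pm r\,\Pb_L(S_w>s)$. If concave or convex functions converge pointwise to a differentiable function, their one-sided derivatives converge too. We will use this to differentiate asymptotic formulas for \eqref{low} and \eqref{high}.

\paragraph{First passage}
For a c\`adl\`ag path $x$ with $x(0)=0$, define
\[
I(u)=-\inf_{[0,u]}x,\qquad d_h=\inf\{u:x(u)\le-h\},\qquad a_h=\int_0^{d_h}(x+h)\,\rmd u .
\]
If $x+h>1$ on $[0,u]$, then both $d_h$ and $a_h$ exceed $u$. Hence
\begin{equation}\label{dom}
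d_h\le u\ \text{ or }\ a_h\le u\quad\Longrightarrow\quad I(u)\ge h-1 .
\end{equation}

\begin{lemma}\label{cont}
Let $x$ be a random path as above, without downward jumps and with $\inf x=-\infty$. Fix $u>0$. For almost every $h$, the following holds almost surely. If $x_n\to x$ locally in $L^1$ and $I(v;x_n)\to I(v;x)$ for all $v$, then the indicators of $\{d_h\le u\}$ and $\{a_h\le u\}$ converge.
\end{lemma}
\begin{proof}
Both $d_h$ and $a_h$ increase strictly with $h$. So for each path, all but countably many $h$ are continuity points of $h\mapsto d_h$ at which $d_h\ne u$ and $a_h\ne u$. At such $h$, convergence of $I$ gives $d_h(x_n)\to d_h(x)$, and $L^1$ convergence then gives $a_h(x_n)\to a_h(x)$. Fubini's theorem completes the proof.
\end{proof}

\paragraph{Conditioning on the present value}
Split the pulses into two independent classes, $\Phi=\Phi^{(1)}+\Phi^{(2)}$. Suppose that $\Phi(0)$ and $\Phi^{(2)}(0)$ have densities $f$ and $f_2$. For a functional $F\ge0$ of the first class,
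\begin{equation}\label{bayes}
f(x)\,\E[F\mid\Phi(0)=x]=\E\big[F\,f_2(x-\Phi^{(1)}(0))\big].
\end{equation}
Now split by fair coin tosses and apply this to each half. Any functional $\Psi\ge0$ that is subadditive under superposition satisfies
\begin{equation}\label{transfer}
f(x)\,\Pb(\Psi(\Phi)>2b\mid\Phi(0)=x)\le2\|f_2\|_\infty\,\Pb(\Psi(\Phi^{(1)})>b).
\end{equation}
Conditional statements are meant for almost every $x$, which suffices because we always integrate over $x$.

\paragraph{Duration and mass above threshold}
Define
\[
V(v)=\E(\Phi(v)-\Phi(0))^2,\qquad Q(v)=\lambda\Big\langle\int_0^vg\Big\rangle .
\]
Let $Y(v)=\sum_{t_k\le0}A_k[g_k(-t_k)-g_k(v-t_k)]$ be the decay over $[0,v]$ of the pulses present at time $0$. Then $\Phi\ge\Phi(0)-Y(v)$ on $[0,v]$. The mean of $Y(v)$ is $Q(v)$, and its $n$th cumulant is at most $\m{A^n}Q(v)$.

Let $B$ be standard fBM with Hurst index $H\in(0,1)$, and set
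\[
m_H=\E\sup_{[0,1]}B,\qquad z_H=\E\big[a_1(B)^{-2H/(1+H)}\big].
\]

\begin{theorem}\label{main}
Consider a sequence of processes, thresholds $L$ and times $t$, and write $V=V(t)$. Assume the following, with constants independent of the position in the sequence.
\begin{enumerate}
\item[(i)] $V\to\infty$, $V/\sigma^2\to0$ and $|L-\gamma|\le C\sigma$.
\item[(ii)] $V(ut)/V\to u^{2H}$ for each $u>0$, and $V(ut)\le Cu^{2H}V$ for $u\le1$.
\item[(iii)] $Q(tV^{-K})\le C$ for some $K>0$.
\item[(iv)] $\lambda\m{\int\min(1,\zeta^2g^2)}\ge c\,\sigma^2\ln(1+\zeta^2)$ for all real $\zeta$.
\end{enumerate}
Then $0<z_H<\infty$, and
\begin{equation}\label{mainres}
\Pb_L(\dT>t)\sim Hm_H\frac{\sqrt V}{\lambda t},\qquad
\Pb_L(S>t\sqrt V)\sim\frac{Hz_H}{1+H}\,\frac{\sqrt V}{\lambda t}.
\end{equation}
\end{theorem}

\begin{proof}
Put $X(u)=(\Phi(ut)-\Phi(0))/\sqrt V$.

\emph{Step 1: local limit theorem.}
The variable $Z=\xi_0(\Phi(0)-\gamma)/\sigma+\sum_j\xi_jX(u_j)$ is a centered Poisson sum with coefficients $e_0+e_1$. Here $e_0=\xi_0g_k(-t_k)/\sigma$, and $e_1$ comes from the increments. The coefficients tend to zero uniformly, so $\ln\E e^{\rmi Z}=-\frac12\operatorname{Var}Z+o(1)$. By (ii), the covariances of $X$ converge to those of $B$. By (i), the covariance of $\Phi(0)/\sigma$ and $X(u)$, which is $-V(ut)/(2\sigma\sqrt V)$, tends to zero.

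Since $A$ has a density, $1-\m{\cos\zeta A}\ge c\min(1,\zeta^2)$. Also $\min(1,(e_0+e_1)^2)\ge\frac12\min(1,e_0^2)-e_1^2$, and $\int e_1^2\,\rmd\Lambda$ is bounded. Thus (iv) gives, for large $\sigma$,
\[
|\E e^{\rmi Z}|\le C(1+\xi_0^2/\sigma^2)^{-c\sigma^2}\le C/(1+c\,\xi_0^2).
\]
Fourier inversion in $\xi_0$ and dominated convergence now give, uniformly in $x$,
\begin{equation}\label{llt}
\sigma f(x)\,\E\big[e^{\rmi\sum\xi_jX(u_j)}\,\big|\,\Phi(0)=x\big]
=\frac{e^{-(x-\gamma)^2/2\sigma^2}}{\sqrt{2\pi}}\,\E e^{\rmi\sum\xi_jB(u_j)}+o(1).
\end{equation}
In particular $f\le C/\sigma$ and $f(L+o(\sigma))\sim f(L)\ge c/\sigma$. Consequently
\begin{equation}\label{rate}
r=\lambda\int_0^\infty f(L-x)\,\Pb(A>x)\,\rmd x\sim\lambda f(L).
\end{equation}

\emph{Step 2: path estimates.}
Choose an integer $J$ with $V^K\le2^J<2V^K$, and let $\bar X$ interpolate $X$ linearly on the grid $2^{-J}\mathbb Z$. Fix an integer $U$ and an even $p>\max(1/H,2K+2)$. Let $\Delta_j$ be the largest absolute increment of $X$ over a dyadic interval of length $2^{-j}$ in $[0,U]$.

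The increment $\Phi(v)-\Phi(0)$ is centered, and its $n$th cumulant is at most $C_nV(v)$ in absolute value. Its $p$th moment is therefore at most $C(V(v)^{p/2}+V(v))$. Summing $p$th moments over the intervals of each level gives
\[
\sum_{j=i}^J\|\Delta_j\|_p\le C\sum_{j=i}^J2^{j/p}\big(2^{-jH}+V^{1/p-1/2}\big)
\le C2^{-i(H-1/p)}+CV^{(K+1)/p-1/2}.
\]
The modulus of continuity of $\bar X$ at distance $2^{-i}$ is at most $C\sum_{j=i}^J\Delta_j$. Hence $\bar X$ is tight in $C[0,U]$, and $\sup|\bar X|$ is bounded in $L^p$.

Within a grid cell, $X$ lies below its initial value by at most a copy of $Y(2^{-J}t)/\sqrt V$. By (iii), the maximum of these copies over the cells has $L^p$ norm at most $C2^{J/p}/\sqrt V\to0$. So $\sup(\bar X-X)^+\to0$ in $L^p$, and $I(U;X)$ is bounded in $L^p$. Moreover, (ii) gives $\E|X(u)-\bar X(u)|\le C2^{-JH}$. Therefore
\[
\mathcal E=\sup_{[0,U]}(\bar X-X)^++\int_0^U|X-\bar X|\,\rmd u\longrightarrow0\quad\text{in probability.}
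\]

\emph{Step 3: conditioning.}
The modulus of continuity of $\bar X$, the error $\mathcal E$ and $I(U;X)$ are all subadditive. Steps 1 and 2 apply equally to a process of half the rate, so $\|f_2\|_\infty\le Cf(L)$ in \eqref{transfer}.

Condition on $\Phi(0)=L+h\sqrt V$ with $h$ fixed. By \eqref{transfer}, $\bar X$ remains tight and $\mathcal E\to0$. By \eqref{llt}, $\bar X$ converges in law to $B$. Since $X=\bar X$ on the grid, Lemma~\ref{cont} applies in a Skorokhod representation. The conditional probabilities of $\{d_h(X)\le u\}$ and $\{a_h(X)\le u\}$ thus converge to those for $B$, for almost every $h$. By \eqref{dom} and \eqref{transfer}, these probabilities multiplied by $f(L+h\sqrt V)/f(L)$ are at most $C(1+h)^{-p}$.

\emph{Step 4: differentiation.}
Under the conditioning, $D=t\,d_h(X)$ and the remaining mass is $t\sqrt V\,a_h(X)$. Dominated convergence in \eqref{low} gives
\begin{align*}
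\frac{r\,\E_L\min(\dT,ut)}{f(L)\sqrt V}&\to\int_0^\infty\Pb(d_h(B)\le u)\,\rmd h=m_Hu^H,\\
\frac{r\,\E_L\min(S,ut\sqrt V)}{f(L)V}&\to\int_0^\infty h\,\Pb(a_h(B)\le u)\,\rmd h=\frac{z_H}2\,u^{2H/(1+H)}.
\end{align*}
The last equality holds because $a_h(B)$ has the law of $h^{1+1/H}a_1(B)$. The bound in Step 3 shows that $z_H<\infty$, and $z_H>0$ because $a_1(B)$ is finite. Differentiating these concave functions at $u=1$ and using \eqref{rate} proves \eqref{mainres}.
\end{proof}

In all our applications $V(t)\sim\mu\lambda t^{2H}$ for a constant $\mu$. With $s=t\sqrt V$, \eqref{mainres} then reads
\begin{equation}\label{power}
\Pb_L(\dT>t)\sim Hm_H\sqrt{\frac\mu\lambda}\;t^{H-1},\qquad
\Pb_L(S>s)\sim\frac{Hz_H}{1+H}\sqrt{\frac\mu\lambda}\left(\frac s{\sqrt{\mu\lambda}}\right)^{-\frac{1-H}{1+H}}.
\end{equation}
Thus $\nu=2-H$ and $\chi=2/(1+H)$.

Condition (iv) holds for any mixture of exponential pulses, since for these $\sigma^2=\m{A^2}\gamma/2$ and
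\begin{equation}\label{expo}
\int_0^\infty\min(1,\zeta^2e^{-2\theta/\tau})\,\rmd\theta\ge\frac\tau2\ln(1+\zeta^2).
\end{equation}

\section{Standard shot noise}

\paragraph{Duration and mass above threshold}
For $g=e^{-\theta}$ we have $V(t)=\m{A^2}Q(t)=\m{A^2}\lambda(1-e^{-t})$. If $t\to0$, $\lambda t\to\infty$ and $|L-\gamma|\le C\sigma$, then Theorem~\ref{main} applies with $H=1/2$, $K=1$ and $\mu=\m{A^2}$. In particular,
\[
\Pb_L(\dT>t)\sim\sqrt{\m{A^2}/(2\pi\lambda t)} .
\]
The Brownian first passage area law \cite{KM} gives $z_{1/2}=(9/2)^{2/3}/\Gamma(1/3)$ for the mass.

\section{Power law pulse duration times}

Let $g=e^{-\theta/\tau}$, and let pulses with duration in $\rmd\tau$ arrive at rate $\kappa\tau^{-\alpha}\rmd\tau$ for $1\le\tau\le M$. Thus $\lambda=\kappa(1-M^{1-\alpha})/(\alpha-1)$, and
\[
V(t)=\m{A^2}Q(t),\qquad Q(t)=\kappa\int_1^M\tau^{1-\alpha}(1-e^{-t/\tau})\,\rmd\tau .
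\]

\subsection{The range $1<\alpha<2$}

\paragraph{Duration and mass above threshold -- overlapping pulses}
Extending the integral to $(0,\infty)$ gives $Q(t)\le\kappa\,\Gamma(\alpha-1)t^{2-\alpha}/(2-\alpha)$, with asymptotic equality for $1\ll t\ll M$. Also, $\sigma^2$ is of order $\lambda M^{2-\alpha}$. Theorem~\ref{main} with $K=1/(2-\alpha)$ therefore gives the following.

\begin{theorem}\label{below}
Let $1<\alpha<2$ and $|L-\gamma|\le C\sigma$. If $t\to\infty$, $t/M\to0$ and $\lambda t^{2-\alpha}\to\infty$, then \eqref{power} holds with
\[
H=1-\alpha/2,\qquad \mu=\m{A^2}\,\Gamma(\alpha)/(2-\alpha).
\]
\end{theorem}

The last condition is automatic at fixed $\lambda$. We show next that it cannot be dropped.

\paragraph{Removing the cutoff}
In this paragraph and the next, and for $\alpha=2$, the amplitudes are exponentially distributed. Let $1<\alpha\le2$, and let $\Phi_{a,b}$ be the sum of the pulses with $a<\tau\le b$. Then $\Phi_{a,b}(0)$ is Gamma distributed with shape $\kappa\int_a^b\tau^{1-\alpha}\rmd\tau$.

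Put $X_{a,b}=\Phi_{a,b}-\Phi_{a,b}(0)$. On $[0,t]$, $|X_{T,b}|$ is bounded by the sum of the arriving amplitudes plus the decay of the older pulses. The $n$th cumulant of this bound is at most
\begin{equation}\label{slow}
C_n\,t\,T^{1-\alpha},\qquad\text{uniformly in }b .
\end{equation}
So $X_{1,\infty}$ is well defined and centered, and it has stationary increments. For the rest of this subsection and the next, $I$ and $a_h$ refer to $X_{1,\infty}$, and $\lambda=\kappa/(\alpha-1)$.

\begin{lemma}\label{cutoff}
Let $M\to\infty$ with $\kappa$ fixed and $|L-\gamma|\le C\sigma$. Then $\E_L\min(\dT,t)\to\E I(t)/\lambda$. If $I(\infty)=\infty$ almost surely, then also
\[
\E_L\min(S,s)\to\lambda^{-1}\int_0^\infty h\,\Pb(a_h\le s)\,\rmd h .
\]
\end{lemma}
\begin{proof}
Since $\gamma\to\infty$, the local limit theorem for Gamma densities gives \eqref{rate}, $f(L+h)\sim f(L)$, and $\|f_2\|_\infty\le Cf(L)$ in \eqref{transfer}. Condition on $\Phi(0)=L+h$. By \eqref{bayes} and the same local limit theorem, the law of the pulses with $\tau\le T$ converges in total variation to their unconditioned law. By \eqref{transfer} and \eqref{slow}, $X_{T,M}$ is small on bounded intervals with high conditional probability when $T$ is large, uniformly in large $M$.

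The conditioned increments can therefore be coupled to converge to $X_{1,\infty}$ locally uniformly. Now pass to the limit in \eqref{low}, using Lemma~\ref{cont} for the mass. As before, \eqref{dom} and \eqref{transfer} provide the domination.
\end{proof}

By concavity, all limit points of $\Pb_L(\dT>t)$ as $M\to\infty$ lie between the one-sided derivatives of $\E I(t)/\lambda$.

\paragraph{Duration above threshold -- isolated pulses}
\begin{theorem}\label{sparse}
Let $1<\alpha<2$. Take $M\to\infty$ as in Lemma~\ref{cutoff}, and then let $t\to\infty$ and $\lambda t^{2-\alpha}\to0$. The lower and upper limits of $\Pb_L(\dT>t)$ in $M$ are both asymptotic to $\Gamma(\alpha)\,t^{1-\alpha}$.
\end{theorem}
\begin{proof}
Let $N$ be the contribution at time $t$ of the pulses arriving in $(0,t]$. It is independent of $Y=Y(t)$, and both have mean $Q=Q(t)\to0$. Since $X_{1,\infty}(t)=N-Y$,
\[
Y-\min(Y,N)\le I(t)\le Y,\qquad \E\min(Y,N)\le\E\min(Y,\delta)+Q^2/\delta .
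\]
Bound $\min(Y,\delta)$ by truncating each term of $Y$ at $\delta$. Rescale time by $t$ and extend the range of $\tau$ to $(0,\infty)$. This gives $\E\min(Y,\delta)\le\kappa t^{2-\alpha}\eta(\delta)$, where $\eta(\delta)\to0$ as $\delta\to0$ by dominated convergence. Taking $\delta=\sqrt Q$ yields
\[
\E I(t)\sim Q(t)\sim\lambda\,\Gamma(\alpha)\,t^{2-\alpha}/(2-\alpha).
\]
The same holds at $ut$ for each $u>0$, so we may differentiate.
\end{proof}

Here $\gamma\to\infty$ and the marginal distribution becomes normal, yet $\nu=\alpha$. The exponent changes to $1+\alpha/2$ around $t=\lambda^{-1/(2-\alpha)}$, the time scale on which pulses of comparable duration begin to overlap.

\subsection{The case $\alpha=2$}

\paragraph{Duration and mass above threshold}
This is the case of a $1/\omega$ spectrum. Formally $H=0$, and Theorem~\ref{main} does not apply.

\begin{theorem}\label{critical}
Let $\alpha=2$, and let $y\in(0,1)$ solve $y-1-\ln y=1/\kappa$. Take $M\to\infty$ as in Lemma~\ref{cutoff}. Then, for $t\ge1$,
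\begin{equation}\label{twosided}
c/t\le\liminf_M\Pb_L(\dT>t)\le\limsup_M\Pb_L(\dT>t)\le1/t .
\end{equation}
Moreover, as $t,s\to\infty$,
\begin{equation}\label{logs}
\lim_M\E_L\min(\dT,t)\sim(1-y)\ln t,\qquad
\lim_M\E_L\min(S,s)\sim\frac\kappa2(1-y)^2\ln^2s .
\end{equation}
\end{theorem}

These are integrated forms of the tails $(1-y)/t$ and $\kappa(1-y)^2s^{-1}\ln s$. The equation for $y$ is of the type that gives the speed of a branching random walk \cite{Bi}. Step 2 below adapts the multiscale second moment method reviewed in \cite{Ar}.

\begin{proof}
We first show that
\begin{equation}\label{speed}
I(t)/\ln t\to\kappa(1-y)\quad\text{in every }L^p .
\end{equation}
Put $F_t=\inf_{[0,t]}\Phi_{1,t}$. By \eqref{slow}, $I(t)$ differs from $\Phi_{1,t}(0)-F_t$ by a quantity bounded in every $L^p$. Also $0\le F_t\le\Phi_{1,t}(0)$, and $\Phi_{1,t}(0)$ is Gamma distributed with shape $\kappa\ln t$. It therefore suffices to compare $F_t$ with $\kappa y\ln t$ in probability. Write $\psi(z)=z-1-\ln z$, which decreases on $(0,1)$.

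\emph{Step 1: lower bound on $F_t$.}
On $[j,j+1]$, $\Phi_{1,t}$ is at least the contribution $G_j$ at time $j+1$ of its pulses arriving before $j$. For $b>0$,
\[
-\ln\E e^{-bG_j}=\kappa\int_1^t\ln(1+be^{-1/\tau})\frac{\rmd\tau}\tau\ge\kappa\ln(1+b)\ln t-\kappa .
\]
Take $z<y$ and $b=1/z-1$. Markov's inequality and a union bound give $\Pb(F_t\le\kappa z\ln t)\le Ct^{1-\kappa\psi(z)}\to0$.

\emph{Step 2: upper bound on $F_t$.}
Fix $z\in(y,1)$. Let $q$ be the probability that a Gamma variable of shape $\kappa\ell$ is at most $z\kappa\ell$. By Cram\'er's theorem, $\ell^{-1}\ln q\to-\kappa\psi(z)>-1$ as $\ell\to\infty$. Fix $\ell\ge1/\kappa$ with $e^\ell q>1$. Since $I$ is nondecreasing, for \eqref{speed} it is enough to take $t=e^{n\ell}$.

For $1\le j\le n$, let $\Phi_j$ contain the durations in $(e^{(j-1)\ell},e^{j\ell}]$. Call an integer $u\in[0,t]$ good if $\Phi_j(u)\le z\kappa\ell$ for every $j$. The bands are independent, so this has probability $q^n$.

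The contribution to $\Phi_j(u+d)$ of pulses arriving after $u$ is independent of $\Phi_j(u)$. The rest has mean at most $\kappa\ell\eta^2$, where $\eta=\exp(-de^{-j\ell}/2)$, so it exceeds $\eta$ with probability at most $\kappa\ell\eta$. The density of $\Phi_j(u+d)$ is at most $1$. Hence the first contribution is at most $z\kappa\ell$ with probability at most $q+(1+\kappa\ell)\eta$. For $e^{i\ell}\le d<e^{(i+1)\ell}$, we obtain
\[
\Pb(u\text{ and }u+d\text{ are good})\le q^n\prod_{j=1}^i\big(q+C\exp(-e^{(i-j)\ell}/2)\big)\le Cq^{n+i}.
\]
The number of good points has mean at least $tq^n$. Its second moment is at most $Ctq^n\sum_{i\le n}(e^\ell q)^i\le C(tq^n)^2$. Therefore $\Pb(F_t\le\kappa z\ln t)\ge c$.

Adding a pulse raises $F_t$ by at most the value of that pulse at a time where the infimum is approached. The Poincar\'e inequality gives $\operatorname{Var}F_t\le\operatorname{Var}\Phi_{1,t}(0)=\kappa\ln t$. It follows that $F_t\le(\kappa z+o(1))\ln t$ with probability tending to one. This proves \eqref{speed}, and with Lemma~\ref{cutoff} the first part of \eqref{logs}.

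\emph{Step 3: mass.}
Let $h=b\ln s$. If $b>\kappa(1-y)$, then \eqref{dom} and \eqref{speed} give $\Pb(a_h\le s)\to0$. If $b<\kappa(1-y)$, put $t=s/\ln^2s$. With probability tending to one, $I(t)>h$, and then $a_h\le ht+\int_0^t|X_{1,\infty}|$. This bound has mean $o(s)$, since $V(t)=O(\ln t)$. So $\Pb(a_h\le s)\to1$. Equations \eqref{dom} and \eqref{speed} also dominate the integral over $b$, and Lemma~\ref{cutoff} gives the second part of \eqref{logs}.

\emph{Step 4: pointwise bounds.}
For $b>1$, the process $X_{1,\infty}(b\,\cdot)$ has the law of $X_{1/b,\infty}$. Since $\Phi_{1/b,1}\ge0$,
\[
\E I(bt)\le\E I(t)+\E\Phi_{1/b,1}(0)=\E I(t)+\kappa\ln b .
\]
Letting $b\downarrow1$ bounds both one-sided derivatives of $\E I$ by $\kappa/t$. This is the upper bound in \eqref{twosided}.

Let $m$ and $m'$ be the infima of $X_{1,\infty}$ on $[0,t]$ and $[2t,3t]$. They have equal means, so
\[
\E I(3t)-\E I(t)\ge\E(m-m')^+=\tfrac12\E|m-m'| .
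\]
The pulses arriving in $(t,2t)$ with $t<\tau\le2t$ have total intensity $\kappa/2$ and do not affect $m$. With probability $e^{-\kappa/2}$ there are none. With probability at least $c$, one has amplitude above $2e^2$ and raises $m'$ by at least $2$. Whatever the remaining pulses are, one of these two events forces $|m-m'|\ge1$. Hence $\E I(3t)-\E I(t)\ge c$, and concavity gives the lower bound.
\end{proof}

\subsection{The range $\alpha>2$}

\paragraph{Duration and mass above threshold}
Now take $M=\infty$, so that $\gamma$ is finite. Define $W(a)=\int_L^aw(\gamma+x)\,\rmd x/x$ for $a>L$, and $W(a)=0$ otherwise. For $a>L$ this equals $\ln(a/L)$ for the duration, and $a-L+(\gamma-L)\ln(a/L)$ for the mass.

\begin{theorem}\label{above}
Let $\alpha>2$. For every $\gamma>0$ and every $L>0$ with $\Pb(A>L)>0$,
\begin{equation}
\Pb_L(S_w>s)\sim\frac\lambda r\,\m{W(A)^{\alpha-1}}\,s^{1-\alpha},\qquad s\to\infty .
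\end{equation}
For exponentially distributed amplitudes, $\lambda/r=\Gamma(\gamma+1)L^{-\gamma}e^L$.
\end{theorem}

The proof follows the single large jump principle familiar from heavy-tailed queues. It uses Wu's inequality \cite{Wu}: if adding a point $z$ changes an integrable Poisson functional $G$ by $0\le\nabla_zG\le b$, and $\int(\nabla_zG)^2\rmd\Lambda\le\rho$ almost surely, then
\begin{equation}\label{wu}
\Pb(G-\E G\ge x)\le(1+bx/\rho)^{-x/2b}.
\end{equation}

\begin{proof}
Write the right side of \eqref{high} as $\E F(\Phi)$. Let $|z|\le A\tau$ be the integral of a pulse $z$ over $[0,s]$. The integral of $|z|$ over arrival times is $sA\tau$. Call $z$ large if $|z|>\varepsilon s$, where $\varepsilon$ is small and fixed. Then
\begin{equation}\label{large}
\int_{\rm large}(1+A)\,\rmd\Lambda\le\frac\lambda\varepsilon\,\m{(1+A)A\tau;\,A\tau>\varepsilon s}=O(s^{2-\alpha}).
\end{equation}
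Let $\Phi^\circ$ be the sum of the other pulses. Since $\Phi(0)$ has all moments, H\"older's inequality shows that events of probability $O(s^{4-2\alpha})$ contribute $o(s^{2-\alpha})$ to $\E F$. This disposes of two or more large pulses.

\emph{No large pulse.}
Put $\eta=1/(1+w_0+w_1(\gamma+1))$. If $R_w>s$, then, according as $D>\eta s$ or not,
\[
G_1=\int_0^{\eta s}\min(\Phi^\circ,L)\,\rmd t=\eta sL
\qquad\text{or}\qquad
G_2=\int_0^{\eta s}\Phi^\circ\,\rmd t>(\gamma+1)\eta s .
\]
Since $\Phi^\circ\le\Phi$ and $\Pb(\Phi(0)<L)>0$, either event is an upward deviation from the mean by at least $cs$, with $c$ independent of $\varepsilon$. Both functionals satisfy $0\le\nabla_zG_i\le|z|\,\mathbf 1\{|z|\le\varepsilon s\}$. For $1<q<\min(2,\alpha-1)$, this gives
\[
\int(\nabla_zG_i)^2\,\rmd\Lambda\le(\varepsilon s)^{2-q}\lambda s\,\m{(A\tau)^q}=O(s^{3-q}).
\]
By \eqref{wu}, the probability is $O(s^{-c(q-1)/2\varepsilon})$. This is $O(s^{4-2\alpha})$ if $\varepsilon$ is small enough.

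\emph{One large pulse.}
The contribution is $(1+o(1))\int_{\rm large}\E F(\Phi^\circ+z)\,\Lambda(\rmd z)$. Replacing $\Phi^\circ$ by $\Phi$ changes it by $o(s^{2-\alpha})$, by \eqref{large} and the Cauchy--Schwarz inequality. Write $t_k=-sv$ and $\tau=s\tau'$. The intensity becomes $\kappa s^{2-\alpha}\tau'^{-\alpha}\,\rmd\tau'\,\rmd v\,\Pb(\rmd A)$ on $\tau'\ge1/s$, and the condition for being large no longer involves $s$.

Let $a=Ae^{-v/\tau'}$ if $v>0$, and $a=0$ otherwise. By ergodicity, on any interval whose endpoints are fixed multiples of $s$, the average of $\Phi$ tends to $\gamma$ and its infimum tends to $0$ in probability. Hence, for $\Phi+z$,
\[
D/s\to\tau'\ln^+(a/L),\qquad R_w/s\to\tau'W(a)
\]
in probability. So $\E F(\Phi+z)\to w(\gamma+a)\,\mathbf 1\{\tau'W(a)>1\}$ almost everywhere, with the bound $C(1+A)$. This bound is integrable over the rescaled large pulses, as in \eqref{large}.

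Every pulse with $\tau'W(a)>1$ is large when $\varepsilon$ is small, because then $a>L$, $W(a)\le Ca$ and $|z|/s\ge\frac12\min(a,a\tau')$. Finally, $w(\gamma+a)=-\partial_v[\tau'W(a)]$ for $a>L$. Integrating over $v$ gives
\[
\E F\sim\kappa s^{2-\alpha}\int_0^\infty\tau'^{-\alpha}\m{(\tau'W(A)-1)^+}\,\rmd\tau'
=\frac{\lambda\m{W(A)^{\alpha-1}}}{\alpha-2}\,s^{2-\alpha}.
\]
Differentiating the convex function in \eqref{high} proves the claim. The value of $r$ for exponential amplitudes follows from the Gamma density of $\Phi(0)$.
\end{proof}

\section{Power law pulses}

We take $g(\theta)=(1+\theta)^{-\alpha}e^{-\theta/M}$ with $M\ge1$, which has a smooth cutoff in place of the sharp one in \cite{T}. The rate $\lambda$ is fixed.

\paragraph{Duration and mass above threshold -- $0<\alpha<1/2$}
\begin{theorem}
Let $0<\alpha<1/2$ and $|L-\gamma|\le C\sigma$. If $t\to\infty$ and $t/M\to0$, then \eqref{power} holds with
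\[
H=\frac12-\alpha,\qquad
\mu=\m{A^2}\left[\frac1{1-2\alpha}+\int_0^\infty\big(x^{-\alpha}-(1+x)^{-\alpha}\big)^2\rmd x\right].
\]
\end{theorem}
\begin{proof}
We have $V(t)=\lambda\m{A^2}[\int_0^tg^2+\int_0^\infty(g(\theta)-g(\theta+t))^2\rmd\theta]$, and
\[
g(\theta)-g(\theta+t)=e^{-\theta/M}\big[(1+\theta)^{-\alpha}-(1+\theta+t)^{-\alpha}\big]
+(1+\theta+t)^{-\alpha}e^{-\theta/M}(1-e^{-t/M}).
\]
The first term is at most $\theta^{-\alpha}-(\theta+t)^{-\alpha}$. The square of the second has integral at most $C\min(1,t/M)^2M^{1-2\alpha}$. Hence $V(t)\le Ct^{1-2\alpha}$ for all $t$, and $V(t)\sim\mu\lambda t^{1-2\alpha}$ for $1\ll t\ll M$ by dominated convergence. Since $\sigma^2$ is of order $M^{1-2\alpha}$, conditions (i) and (ii) hold. Condition (iii) holds with $K=1/(1-2\alpha)$, because $Q(v)\le\lambda v$.

Finally, $g\ge M^{-\alpha}e^{-2\theta/M}$. By \eqref{expo} and concavity of the logarithm,
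\[
\int\min(1,\zeta^2g^2)\,\rmd\theta\ge\frac M4\ln(1+\zeta^2M^{-2\alpha})\ge\frac{M^{1-2\alpha}}4\ln(1+\zeta^2),
\]
which gives (iv).
\end{proof}

\paragraph{Duration and mass above threshold -- $1/2<\alpha<1$}
\begin{theorem}
Let $1/2<\alpha<1$, let the amplitudes be exponentially distributed, and fix $L-\gamma>0$. For every $n$, uniformly in $M$,
\[
\Pb_L(\dT>t)\le C_nt^{-n},\qquad \Pb_L(S>s)\le C_ns^{-n}.
\]
\end{theorem}
\begin{proof}
All moments of $\Phi(0)-\gamma$ are bounded uniformly in $M$. The inequalities of Cantelli and Chebyshev then give $r=\lambda\E[e^{\Phi(0)-L};\Phi(0)\le L]\ge c$.

For $t\ge1$, the average of $\Phi$ over $[0,t]$ is a Poisson sum with coefficients $0\le e\le Ct^{-\alpha}$ and $\int e^2\rmd\Lambda\le Ct^{1-2\alpha}$. Its central moment of even order $p$ is thus $O(t^{p(1/2-\alpha)})$. If $D>t$, this average exceeds its mean by at least $L-\gamma$. So $\Pb(D>t)$ decays faster than every power.

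If the remaining mass exceeds $s$, then either $D>\sqrt s$, or the average of $(\Phi-L)^+$ over $[0,\sqrt s]$ exceeds $\sqrt s$. By Jensen's and Markov's inequalities, the latter has probability $O(s^{-p/2})$ for every $p$. Equation \eqref{high} and the Cauchy--Schwarz inequality now give both bounds.
\end{proof}

\end{document}
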